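# Local tabularity does not depend on reflexivity: a short proof by colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky proved that the logic of a class of polymodal Kripke frames is locally tabular if and only if the logic of their reflexive closures is. He deduced that local tabularity is preserved by sums of frames and by a certain extension of the fusion. We prove the reflexivity theorem from a single set identity, obtained by 3-colouring the graph of a function. The argument needs no hypothesis on the frame, so it also answers his two questions about locally finite algebras. We give short proofs of the transfer theorems as well, and remove the assumption of Kripke completeness from the one on fusions.

## 1. Introduction

### Definitions

All modal languages have finitely many modalities, and all logics are normal. A *$k$-formula* is a formula built from $p_1,\dots,p_k$ using $\bot$, $\to$ and the diamonds. A logic is *locally tabular* if, for every finite $k$, there are only finitely many $k$-formulas up to equivalence in the logic. An algebra is *locally finite* if its finitely generated subalgebras are finite.

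A *frame* is a structure $F=(X,R_1,\dots,R_m)$, where the $R_j$ are binary relations on a possibly empty set $X$. The *diamond* of a relation $R$ is the operation
$$\Diamond Y=\{x\in X: xRy\text{ for some }y\in Y\}.$$
The algebra $\operatorname{Alg}F$ is the Boolean algebra of all subsets of $X$ with the diamonds of $R_1,\dots,R_m$. Its subalgebra generated by $P_1,\dots,P_k$ consists of the truth sets of the $k$-formulas under the valuation $p_i\mapsto P_i$.

The frame $F^{\mathrm r}$ is obtained by replacing every relation by its reflexive closure. This replaces each $\Diamond$ by
$$\Diamond^+Y=Y\cup\Diamond Y.$$
For a class $\mathcal F$ of frames, put $\mathcal F^{\mathrm r}=\{F^{\mathrm r}:F\in\mathcal F\}$, and let $\operatorname{Log}\mathcal F$ be the set of formulas valid in $\mathcal F$.

Let $(F_i)_{i\in I}$ be a family of frames indexed by the points of a frame $I$. Let $D$ be their disjoint union, and let $\pi:D\to I$ send the points of $F_i$ to $i$. We consider two frames on the domain of $D$.

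* The *lexicographic sum* has all the relations of $D$ and, for each relation $S$ of $I$, the additional relation $\hat S=\{(x,y):\pi(x)\,S\,\pi(y)\}$.
* The *sum* is defined when $D$ and $I$ have the same signature, with relations $R_j$ and $S_j$ respectively. Its $j$-th relation is $R_j\cup\{(x,y):\pi(x)\ne\pi(y)\text{ and }\pi(x)\,S_j\,\pi(y)\}$.

### Previous results

Shapirovsky [5] proved the following.

1. **Reflexivity** [5, Theorem 4.3]. $\operatorname{Log}\mathcal F$ is locally tabular if and only if $\operatorname{Log}\mathcal F^{\mathrm r}$ is.
2. **Sums** [5, Theorems 5.2 and 5.7]. Sums and lexicographic sums preserve local tabularity.
3. **Fusions** [5, Theorem 5.10]. Let $L_1$ and $L_2$ be locally tabular logics with disjoint sets of modalities. Let $L_1\oplus L_2$ be the least logic containing $L_1\cup L_2$ and the axioms
$$hvp\to vp,\qquad vhp\to vp,\qquad vp\to\neg h\neg vp$$
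for all diamonds $v$ of $L_1$ and $h$ of $L_2$. If $L_1\oplus L_2$ is Kripke complete, then it is locally tabular.

The difficulty lies in the reflexivity theorem, from which the other two results are derived in [5]. Its proof shows that, *if the logic of $F^{\mathrm r}$ is locally tabular*, every $k$-generated subalgebra of $\operatorname{Alg}F$ lies in a $(k+3m)$-generated subalgebra of $\operatorname{Alg}F^{\mathrm r}$. That argument takes fifteen claims about defects, indices, ranks and nested maximal clusters. It also uses Maltsev's criterion, together with uniform bounds on the height and pretransitivity of subframes. The height bound rests on theorems of Segerberg and Maksimova. I know of no other proof.

After Theorem 4.3 and Corollary 5.3 of [5], it is asked whether the reflexivity and sum theorems hold for local finiteness of the algebra of a single frame. The sum version is proved there for irreflexive index frames. For transitive unimodal frames, Agnew [1] has since characterized local finiteness of $\operatorname{Alg}F$ in order-theoretic terms.

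### Results of this paper

**Theorem 1.** *Let $F$ be any frame with $m$ relations, and let $\mathcal F$ be any class of such frames.*

* *(a) Every $k$-generated subalgebra of $\operatorname{Alg}F$ is contained in a $(k+2m)$-generated subalgebra of $\operatorname{Alg}F^{\mathrm r}$.*
* *(b) $\operatorname{Alg}F$ is locally finite if and only if $\operatorname{Alg}F^{\mathrm r}$ is.*
* *(c) $\operatorname{Log}\mathcal F$ is locally tabular if and only if $\operatorname{Log}\mathcal F^{\mathrm r}$ is.*

**Theorem 2.** *The following hold both for sums and for lexicographic sums.*

* *(a) If $\operatorname{Alg}I$ and $\operatorname{Alg}\bigsqcup_{i\in I}F_i$ are locally finite, then so is the algebra of the sum of the $F_i$ over $I$.*
* *(b) If $\operatorname{Log}\mathcal I$ and $\operatorname{Log}\mathcal F$ are locally tabular, then so is the logic of all sums of frames from $\mathcal F$ over frames from $\mathcal I$.*

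**Theorem 3.** *Let $L_1$ and $L_2$ be locally tabular logics with disjoint sets of modalities. Let $L$ be a logic in the joint language that contains $L_1\cup L_2$ and the axioms*
$$hvp\to vp,\qquad vp\to\neg h\neg vp$$
*for all diamonds $v$ of $L_1$ and $h$ of $L_2$. Then $L$ is locally tabular. In particular, $L_1\oplus L_2$ is locally tabular.*

The main contribution is the proof of Shapirovsky's reflexivity theorem, Theorem 1(c), given in full in Section 2. Theorem 2(b) is also his. The remaining statements are, to my knowledge, new in this generality:

* Theorem 1(a) drops the hypothesis of local tabularity and improves $3m$ to $2m$. This is optimal for $m=1$ (Section 5).
* Theorems 1(b) and 2(a) answer the two questions above affirmatively.
* Theorem 3 needs neither Kripke completeness nor the axiom $vhp\to vp$.

The plan of adding boundedly many generators comes from [5]. So does the observation that the only obstacle is to recognize which points have a successor in their own block of a partition. The new step is to choose for each point a successor that stays in its block as long as possible, and to give the two points different colours. That three colours suffice is the classical three-set lemma of de Bruijn and Erdős [2] and Katětov [4], whose short proof is included. Apart from the axiom of choice and propositional compactness, we use only basic facts of modal logic [3].

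## 2. The reflexivity theorem

**Lemma 4.** *Let $R$ be a relation on $X$ with diamond $\Diamond$. Let $\Pi_0,\Pi_1,\dots$ be partitions of $X$, each refining the previous one. Then $X$ is a disjoint union of four sets $E,C_1,C_2,C_3$ such that, for every block $U$ of every $\Pi_n$,*
$$\Diamond U=(\Diamond^+U\setminus U)\ \cup\ (U\cap E)\ \cup\ \bigcup_{i=1}^3\bigl(C_i\cap\Diamond^+(U\setminus C_i)\bigr).\tag{$*$}$$

*Proof.* **Choosing successors.** Let $[x]_n$ be the block of $\Pi_n$ containing $x$. Since $[x]_0\supseteq[x]_1\supseteq\cdots$, the set
$$N(x)=\{n: x\text{ has an $R$-successor in }[x]_n\}$$
is an initial segment of $\omega$. Put $E=\{x:N(x)=\omega\}$. Whenever $N(x)$ is finite and nonempty, choose an $R$-successor $s(x)$ of $x$ in $[x]_{\max N(x)}$. Then
$$s(x)\in[x]_n\quad\text{for all }n\in N(x).\tag{1}$$
Moreover $s(x)\neq x$, because every reflexive point lies in $E$.

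**Colouring.** Consider the graph on $X$ with edges $\{x,s(x)\}$. Any $t\geq1$ vertices span at most $t$ edges, so one of them has at most two neighbours among the others. By induction on $t$, colouring that vertex last, every finite subgraph has a proper 3-colouring. By compactness, so does the whole graph. Let $C_i$ be the set of points outside $E$ that have colour $i$.

**Checking $(*)$.** For every set $Z$ we have $\Diamond^+Z\setminus Z\subseteq\Diamond Z$. Taking $Z=U$ and $Z=U\setminus C_i$ shows that the first and third terms on the right lie in $\Diamond U$. The second term does so by the definition of $E$.

Conversely, let $x\in\Diamond U$, where $U\in\Pi_n$. If $x\notin U$, then $x$ is in the first term. If $x\in U\cap E$, it is in the second. Otherwise $x\in U\cap C_i$ for some $i$. Then $U=[x]_n$ and $n\in N(x)$, so $s(x)$ is defined and lies in $U$ by (1). Since the colouring is proper, $s(x)\notin C_i$. Hence $x\in C_i\cap\Diamond^+(U\setminus C_i)$. ∎

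*Proof of Theorem 1(a).* Let $P_1,\dots,P_k\subseteq X$. List the $k$-formulas as $\varphi_0,\varphi_1,\dots$ in order of nondecreasing length. Let $Y_n$ be the truth set of $\varphi_n$ in $F$ under $p_i\mapsto P_i$. Let $\Pi_n$ be the finite partition of $X$ into the atoms of the Boolean algebra generated by $Y_0,\dots,Y_{n-1}$.

Apply Lemma 4 to these partitions and to each of the $m$ relations of $F$. For each relation, the four resulting sets are Boolean combinations of the two sets $E\cup C_1$ and $E\cup C_2$. Let $B$ be the subalgebra of $\operatorname{Alg}F^{\mathrm r}$ generated by these $2m$ sets and $P_1,\dots,P_k$.

We show by induction on $n$ that $Y_n\in B$. The cases of variables and Boolean connectives are immediate. In the remaining case, $Y_n=\Diamond Y_l$ for some $l<n$ and some diamond $\Diamond$ of $F$. The set $Y_l$ is a finite union of blocks $U\in\Pi_n$, so $Y_n$ is the union of the corresponding sets $\Diamond U$. Each such $U$ belongs to $B$ by the induction hypothesis, and so $\Diamond U\in B$ by $(*)$. ∎

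*Proof of Theorem 1(b).* The "if" direction follows from (a). For the converse, every subalgebra of $\operatorname{Alg}F$ is closed under each $\Diamond^+$, since $\Diamond^+Y=Y\cup\Diamond Y$. ∎

A standard observation takes us from algebras to logics.

**Lemma 5.** *$\operatorname{Log}\mathcal F$ is locally tabular if and only if $\operatorname{Alg}D$ is locally finite for every disjoint union $D$ of frames from $\mathcal F$, with repetitions allowed.*

*Proof.* Every such $D$ validates $\operatorname{Log}\mathcal F$, so equivalent $k$-formulas have equal truth sets in every model on $D$. This gives "only if".

Conversely, fix $k$. For each pair of inequivalent $k$-formulas, choose a model on a frame from $\mathcal F$ in which their truth sets differ. In the disjoint union of these models, inequivalent $k$-formulas have distinct truth sets. These sets lie in one $k$-generated subalgebra, which is finite by assumption. ∎

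*Proof of Theorem 1(c).* The disjoint unions of frames from $\mathcal F^{\mathrm r}$ are exactly the frames $D^{\mathrm r}$, where $D$ is a disjoint union of frames from $\mathcal F$. Apply (b) and Lemma 5. ∎

## 3. Sums

The finite algebra constructed below is an algebraic form of the partition used in [5, Theorem 5.2].

*Proof of Theorem 2(a).* Let $D=\bigsqcup_{i\in I}F_i$, with projection $\pi:D\to I$.

**Lexicographic sums.** Any finitely many subsets of $D$ generate a finite subalgebra $B$ of $\operatorname{Alg}D$. The sets $\pi[b]$, for $b\in B$, generate a finite subalgebra $C$ of $\operatorname{Alg}I$. The unions of sets of the form
$$b\cap\pi^{-1}[c]\qquad(b\in B,\ c\in C)$$
form a finite Boolean algebra $A$ containing $B$.

Let $h$ be a diamond of $D$. Let $v$ be the diamond of a relation $S$ of $I$, and let $\hat v$ be the diamond of $\hat S$. Then
$$h\bigl(b\cap\pi^{-1}[c]\bigr)=hb\cap\pi^{-1}[c],\qquad \hat v\bigl(b\cap\pi^{-1}[c]\bigr)=\pi^{-1}\bigl[v(\pi[b]\cap c)\bigr].$$
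The first identity holds because points related in $D$ have the same image under $\pi$. The second holds because $\hat vZ=\pi^{-1}[v(\pi[Z])]$ for every $Z$, and $\pi[b\cap\pi^{-1}[c]]=\pi[b]\cap c$.

Diamonds preserve unions, so $A$ is closed under every $h$ and every $\hat v$. Thus $A$ is a finite subalgebra of the algebra of the lexicographic sum, and it contains the given sets.

**Sums.** Let $J$ be obtained from $I$ by deleting all loops. Since $J^{\mathrm r}=I^{\mathrm r}$, Theorem 1(b) shows that $\operatorname{Alg}J$ is locally finite. By the previous case, the lexicographic sum of the $F_i$ over $J$ has a locally finite algebra. In terms of its diamonds, the $j$-th diamond of the sum over $I$ is $Z\mapsto h_jZ\cup\hat v_jZ$. So the algebra of the sum is locally finite too. ∎

*Proof of Theorem 2(b).* For either kind of sum, a disjoint union of sums is isomorphic to a single sum. Its index frame $I$ is the disjoint union of the original index frames, and its summands $F_i$ are all the original summands. By Lemma 5, $\operatorname{Alg}I$ and $\operatorname{Alg}\bigsqcup_iF_i$ are locally finite. By (a), so is the algebra of this sum. Apply Lemma 5 to the class of sums. ∎

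## 4. Fusions

This proof is independent of the preceding sections.

*Proof of Theorem 3.* Fix $k$, and let $A$ be the algebra of $k$-formulas modulo equivalence in $L$. We must show that $A$ is finite. Throughout, $v$ ranges over the diamonds of $L_1$, and $h$ over those of $L_2$.

Let $B\subseteq A$ be the closure of the $k$ generators under the Boolean operations and the diamonds $h$. It is finite because $L_2\subseteq L$ is locally tabular. Let $C$ be the closure of the finite set $B$ under the Boolean operations and the diamonds $v$. It is finite because $L_1\subseteq L$ is locally tabular. It suffices to show that $C$ is closed under every $h$, for then $C=A$.

Let $z$ have the form $vc$ or $\neg vc$, with $c\in C$. The two axioms give $hz\le z$ and $h\neg z\le\neg z$. For every $a\in A$ we therefore have
$$ha=h(a\wedge z)\vee h(a\wedge\neg z),\qquad h(a\wedge z)\le z,\qquad h(a\wedge\neg z)\le\neg z.$$
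Taking the meet of the first equation with $z$ yields
$$h(a\wedge z)=ha\wedge z.\tag{2}$$

As a Boolean algebra, $C$ is generated by $B$ and the elements $vc$ with $c\in C$. So every element of $C$ is a finite join of elements $b\wedge z_1\wedge\dots\wedge z_n$, where $b\in B$ and each $z_i$ has the form above. By (2),
$$h(b\wedge z_1\wedge\dots\wedge z_n)=hb\wedge z_1\wedge\dots\wedge z_n.$$
This element lies in $C$, because $hb\in B$. Since $h$ preserves finite joins, $C$ is closed under $h$. ∎

## 5. Two extra generators are necessary

**Proposition 6.** *For $m=1$ and every $k\ge0$, the bound $k+2$ in Theorem 1(a) cannot be lowered.*

*Proof.* Let $X$ consist of a point $t$ and all pairs $(w,\varepsilon)\in\{0,1\}^k\times\{0,1\}$. Let $R$ relate every pair to $t$ and every pair $(w,1)$ to itself, and nothing else. Put $F=(X,R)$ and $P_i=\{(w,\varepsilon):w_i=1\}$.

We have $\Diamond X=X\setminus\{t\}$ and $\Diamond\Diamond X=\{0,1\}^k\times\{1\}$. These two sets and $P_1,\dots,P_k$ separate the points of $X$. Hence $P_1,\dots,P_k$ generate all of $\operatorname{Alg}F$, which has $2^{k+1}+1$ atoms.

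In $F^{\mathrm r}$, we have $\Diamond^+Y=X$ if $t\in Y$, and $\Diamond^+Y=Y$ otherwise. So every Boolean subalgebra is closed under $\Diamond^+$. A $(k+1)$-generated subalgebra of $\operatorname{Alg}F^{\mathrm r}$ therefore has at most $2^{k+1}$ atoms, and cannot contain all subsets of $X$. ∎
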